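# Multi-Term Time-Fractional Diffusion Equations with Positive Constant Coefficients: A Proof by One Convolution Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real-variable proof of the theorems of Li, Liu and Yamamoto on well-posedness, Lipschitz dependence on coefficients and long-time behavior for multi-term time-fractional diffusion equations. Multiplying the scalar relaxation equation by $t$ produces a quadratic convolution identity, which yields the positivity of the solution kernel, its pointwise bound and the asymptotic remainder. The proof uses no Laplace transform, contour integral, complete monotonicity or estimate of Mittag-Leffler functions. We also show that the remainder exponent $\alpha_{m-1}$ in the original statement is valid exactly when $\alpha_{m-1}\le2\alpha_m$, and we obtain the optimal exponent otherwise.

**Keywords.** Time-fractional diffusion equation, Convolution identity, Well-posedness, Lipschitz stability, Long-time asymptotic behavior

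## 1 Introduction

Fix $T>0$, a bounded domain $\Omega\subset\mathbb R^d$ of class $C^2$, orders $1>\alpha_1>\cdots>\alpha_m>0$, and weights $q_1=1$ and $q_2,\dots,q_m>0$. We study the problem

$$
\begin{cases}
\sum_{j=1}^mq_j\partial_t^{\alpha_j}u=Lu+F&\text{in }\Omega\times(0,T],\\
u=0&\text{on }\partial\Omega\times(0,T],\\
u(\cdot,0)=a&\text{in }\Omega,
\end{cases}\tag{1.1}
$$

where $L$ is a symmetric uniformly elliptic operator. With the notation

$$
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}\quad(\beta>0),\qquad (f*g)(t)=\int_0^tf(t-\sigma)g(\sigma)\,d\sigma,
$$

the Caputo derivative is $\partial_t^\beta f=g_{1-\beta}*f'$. Thus the time operator in (1.1) is $f\mapsto k*f'$, where

$$
k=\sum_{j=1}^mq_jg_{1-\alpha_j}.
$$

For $m=1$, Sakamoto & Yamamoto [13] derived regularity and decay of solutions from classical bounds on Mittag-Leffler functions. G. Li et al. [8] proved Lipschitz dependence on the order and the diffusion coefficient.

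For general $m$, Luchko [11] represented solutions by multinomial Mittag-Leffler functions, and Li, Liu & Yamamoto [10] established the theory considered here. Their proof has three analytic ingredients: a contour estimate for these functions, a positivity theorem of Bazhlekova [1], and a separate Hankel integral argument for large $t$. Other treatments use Laplace inversion in a sector (Li, Huang & Yamamoto [9]), or Bernstein functions and complete monotonicity (Kochubei [7], Bazhlekova [2, 3]). Closest to the present paper is the work of Vergara & Zacher [15]. They bound relaxation functions by convolution inequalities, taking the necessary positivity from the theory of completely positive kernels of Clément & Nohel [4].

In this paper all three ingredients of [10] are replaced by one elementary calculation. For $\lambda>0$, let $r$ solve $(k+\lambda)*r=1$. Multiplying this equation by $t$ leads to

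$$
tr=h*r*r,\qquad h=\sum_{j=1}^m\alpha_jq_jg_{1-\alpha_j}.\tag{1.2}
$$

Since $h>0$, the function $r$ cannot have a first zero. Since $h\le k$, it satisfies $r\le1/(t(k+\lambda))$. A second multiplication by $t$ gives the long-time remainder. No positivity or monotonicity theorem has to be imported.

Multiplication by $t$ is a familiar device. It underlies the canonical equation for infinitely divisible laws on the half-line (Steutel & van Harn [14]) and the energy estimates of McLean et al. [12]. Our contribution is its use, through (1.2), to obtain all the scalar facts needed for (1.1). The passage from scalar bounds to the partial differential equation is the usual eigenfunction argument of [10, 13].

Section 2 states the four theorems. Subsection 3.1 proves (1.2) and the scalar bounds, Subsection 3.2 deduces well-posedness and stability, and Subsection 3.3 treats large times. Section 4 contains concluding remarks.

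## 2 Main Results

Let
$$
Lf=\sum_{i,j=1}^d\partial_j(a_{ij}\partial_if)+cf,
$$
where $(a_{ij})$ is symmetric and uniformly positive definite, $a_{ij}\in C^1(\overline\Omega)$, $c\in C(\overline\Omega)$ and $c\le0$. Let $A=-L$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$. Its eigenvalues $\lambda_n$ are positive, and its eigenfunctions $\varphi_n$ form an orthonormal basis of $L^2(\Omega)$. We write $f_n=(f,\varphi_n)$ and, for $\theta\ge0$,

$$
X_\theta=\mathcal D(A^\theta),\qquad\|f\|_\theta^2=\sum_n\lambda_n^{2\theta}|f_n|^2.
$$

By elliptic regularity [5, Theorem 8.12], $\|\cdot\|_1$ is equivalent to the $H^2(\Omega)$ norm on $X_1$. The constants depend only on $\Omega$, the ellipticity constant and bounds for the above norms of the coefficients.

By a *solution* of (1.1) we mean a function $u\in L^1(0,T;X_0)$ such that

$$
k*(u_n-a_n)+\lambda_n\,1*u_n=1*F_n\quad\text{a.e. in }(0,T),\qquad n=1,2,\dots.\tag{2.1}
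$$

This is (1.1) tested against $\varphi_n$ and integrated once in time. If $u\in L^1(0,T;X_1)$, it says that $k*(u-a)=1*(Lu+F)$. The equation then holds in $L^2(\Omega)$ for almost every $t$, with left-hand side $\partial_t(k*(u-a))$. This expression equals $k*\partial_tu$ when $u$ is absolutely continuous and $u(0)=a$. Uniqueness below holds among all solutions of (2.1).

The four theorems are numbered as in the arXiv version of [10]. Constants $C$ are independent of $a$, $F$, $t$ and $\tau$. We read $1/0$ as $\infty$ and $1/\infty$ as $0$.

**Theorem 2.1.** *Let $F=0$, $0\le\gamma\le1$ and $a\in X_\gamma$.*

(a) *Problem (1.1) has a unique solution. It belongs to $C([0,T];X_0)\cap C((0,T];X_1)\cap L^{1/(1-\gamma)}(0,T;X_1)$, and for $0<t\le T$,*
$$
\|u(t)\|_0\le\|a\|_0,\qquad\|u(t)\|_{H^2(\Omega)}\le C\|a\|_\gamma\,t^{\alpha_1(\gamma-1)}.
$$

(b) *$\|u(t)-a\|_\gamma\to0$ as $t\to0$.*

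(c) *$\partial_tu\in C((0,T];X_0)$ and $\|\partial_tu(t)\|_0\le C\|a\|_\gamma\,t^{\alpha_1\gamma-1}$.*

(d) *If $\gamma>0$ and $0<\beta<1$, then $\|\partial_t^\beta u(t)\|_0\le C\|a\|_\gamma\,t^{\alpha_1\gamma-\beta}$. If also $\beta\le\alpha_1$, then $\partial_t^\beta u\in L^{1/(1-\gamma)}(0,T;X_0)$.*

**Theorem 2.2.** *Let $a=0$, $1\le p\le\infty$, $0\le\gamma\le1$ and $F\in L^p(0,T;X_\gamma)$. Then (1.1) has a unique solution, with the following properties.*

(a) *If $p=2$, then $\|u\|_{L^2(0,T;X_{\gamma+1})}\le\|F\|_{L^2(0,T;X_\gamma)}$.*

(b) *For every $\tau\in(0,1]$,*
$$
\|u\|_{L^p(0,T;X_{\gamma+1-\tau})}\le\frac C\tau\|F\|_{L^p(0,T;X_\gamma)}.
$$

(c) *If $\frac1{\alpha_1p}<\tau\le1$, then $\|u(t)\|_{\gamma+1-\tau}\to0$ as $t\to0$.*

Next we vary the coefficients. Put $L_Df=\operatorname{div}(D\nabla f)$ and fix $0<\underline\alpha<\overline\alpha<1$, $0<\underline q<\overline q$ and $\delta,M>0$. We call $(\alpha_j,q_j,D)$ *admissible* if

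$$
\begin{gathered}
\overline\alpha\ge\alpha_1>\cdots>\alpha_m\ge\underline\alpha,\qquad q_1=1,\qquad\underline q\le q_j\le\overline q\quad(j\ge2),\\
D\in C^1(\overline\Omega),\qquad D\ge\delta,\qquad\|D\|_{C^1(\overline\Omega)}\le M.
\end{gathered}
$$

**Theorem 2.3.** *Let $\gamma,\tau\in(0,1]$ and $a\in X_\gamma$. Let $u$ and $\tilde u$ solve (1.1) with $F=0$, initial value $a$, admissible coefficients $(\alpha_j,q_j,D)$ and $(\tilde\alpha_j,\tilde q_j,\tilde D)$, and operators $L_D$ and $L_{\tilde D}$, respectively. Set*
$$
\eta=\sum_{j=1}^m|\alpha_j-\tilde\alpha_j|+\sum_{j=2}^m|q_j-\tilde q_j|+\|D-\tilde D\|_{C^1(\overline\Omega)}.
$$
*Then, with $C$ uniform over all admissible coefficients,*
$$
\begin{aligned}
\|u-\tilde u\|_{L^{1/(1-\gamma)}(0,T;X_{1-\tau})}&\le\frac C\tau\,\eta\|a\|_\gamma&&\text{if }\gamma<\tfrac12,\\
\|u-\tilde u\|_{L^2(0,T;H^2(\Omega))}&\le C\eta\|a\|_\gamma&&\text{if }\gamma\ge\tfrac12.
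\end{aligned}
$$

For the last theorem, put $\mu=\min\{\alpha_{m-1},2\alpha_m\}$ if $m\ge2$, and $\mu=2\alpha_1$ if $m=1$.

**Theorem 2.4.** *Let $F=0$ and $a\in L^2(\Omega)$. There is a unique solution $u\in C([0,\infty);X_0)\cap C((0,\infty);X_1)$, and*
$$
\left\|u(t)-\frac{q_mA^{-1}a}{\Gamma(1-\alpha_m)\,t^{\alpha_m}}\right\|_{H^2(\Omega)}\le\frac{C\|a\|_0}{t^\mu},\qquad t\ge1.\tag{2.2}
$$
*If $m\ge2$, $\alpha_{m-1}>2\alpha_m$ and $a\ne0$, then the left-hand side is not $O(t^{-\nu})$ for any $\nu>2\alpha_m$.*

**Remark 2.1.** The arXiv version of [10] states (2.2) with $\alpha_{m-1}$ in place of $\mu$. For $\alpha_{m-1}\le2\alpha_m$, this is exactly our statement. In the remaining case, the last assertion shows that it is false for every $a\ne0$. The discrepancy comes from a term $t^{-2\alpha_m}$ that is dropped at the end of the proof of [10, Lemma 3.5]. The upper bound with exponent $\mu$ appears in [9, Section 2].

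## 3 Proofs of Main Results

### 3.1 Properties of the relaxation kernel

All functions in this subsection are continuous on $(0,\infty)$ and integrable near $0$. This class is closed under convolution, as one sees by splitting the integral at $t/2$. Identities between such functions therefore hold at every $t>0$.

We use the Beta integral $g_\beta*g_{\beta'}=g_{\beta+\beta'}$, the equality $g_1=1$, and the product rule

$$
t(f*g)=(tf)*g+f*(tg),\tag{3.1}
$$

which follows from $t=(t-\sigma)+\sigma$. Let $h$ be as in (1.2) and put $c_0=1/(1-\alpha_1)$. Since $tg_\beta=\beta\,(1*g_\beta)$, we have

$$
0<h\le k,\qquad tk=1*(k-h),\qquad1*k\le c_0\,tk.\tag{3.2}
$$

Fix $\lambda>0$ and write $\kappa=k+\lambda$.

**Lemma 3.1.** *There is a function $r>0$ such that $\kappa*r=1$ and $tr=h*r*r$.*

*Proof.* Put $b=\lambda g_{\alpha_1}+\sum_{j\ge2}q_jg_{\alpha_1-\alpha_j}$, so that $\kappa=g_{1-\alpha_1}+g_{1-\alpha_1}*b$. Consider the Neumann series
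$$
r=g_{\alpha_1}-b*g_{\alpha_1}+b*b*g_{\alpha_1}-\cdots.
$$
Let $\rho>0$ be the smallest index occurring in $b$. On any bounded interval, $0<b\le Ng_\rho$ for some $N$, so the term with $i$ factors $b$ is bounded in modulus by $N^ig_{\alpha_1+i\rho}$. As $\sum_ix^i/\Gamma(\alpha_1+i\rho)$ converges for every $x$, the series divided by $g_{\alpha_1}$ converges uniformly on bounded intervals. Hence $r$ is continuous, and $r=g_{\alpha_1}(1+O(t^\rho))$ is positive near $0$. Convolving $r+b*r=g_{\alpha_1}$ with $g_{1-\alpha_1}$ gives $\kappa*r=1$.

Now multiply this equation by $t$. By (3.2), $t\kappa=1*(\kappa-h)$, so (3.1) gives
$$
t=1*(\kappa-h)*r+\kappa*(tr)=t-1*h*r+\kappa*(tr).
$$
Thus $\kappa*(tr)=1*h*r$. Convolving with $r$ and differentiating, we obtain $tr=h*r*r$.

If $r$ had a first zero $t_0>0$, then $r$ would be positive on $(0,t_0)$, and
$$
0=t_0r(t_0)=(h*r*r)(t_0)>0.
$$
This contradiction proves $r>0$. ∎

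Define $s=k*r>0$. The equation $\kappa*r=1$ gives

$$
s=1-\lambda\,1*r,\qquad\lambda\,1*s=k*(1-s).\tag{3.3}
$$

In particular $s(0)=1$, $s'=-\lambda r<0$ and $0<s\le1$.

**Lemma 3.2.** *For all $t>0$,*
$$
r\le\frac1{t(k+\lambda)},\qquad\frac k{k+\lambda}\le s\le\frac{c_0k}\lambda.\tag{3.4}
$$

*Proof.* Since $\kappa$ decreases and $r>0$, we have $\kappa\cdot(1*r)\le\kappa*r=1$. Together with (3.3), this gives the lower bound for $s$. It also gives
$$
tr=h*r*r\le\kappa*r*r=1*r\le1/\kappa.
$$
Finally, $s$ decreases, so
$$
\lambda ts\le\lambda\,1*s=k*(1-s)\le1*k\le c_0\,tk.\qquad∎
$$

The bounds for $s$, and their derivation once positivity is known, are of the type found in [15, Section 6].

On $(0,T]$ we have $t^{-\alpha_1}/\Gamma(1-\alpha_1)\le k\le Ct^{-\alpha_1}$. For $0\le\theta\le1$, use $s\le s^\theta$ and $k+\lambda\ge k^\theta\lambda^{1-\theta}$ in (3.4) to obtain

$$
\lambda^\theta s(t)\le Ct^{-\alpha_1\theta},\qquad\lambda^{1-\theta}r(t)\le Ct^{\alpha_1\theta-1},\qquad0<t\le T.\tag{3.5}
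$$

Here $C$ depends only on $T$, $m$ and upper bounds for $c_0$ and the $q_j$. In particular, it is independent of $\lambda$ and $\theta$, and uniform over admissible coefficients.

### 3.2 Proofs of Theorems 2.1–2.3

Write $r_n,s_n$ for $r,s$ with $\lambda=\lambda_n$. Equation (2.1) reads
$$
(k+\lambda_n)*u_n=a_n\,1*k+1*F_n.
$$
Convolving with $r_n$ and differentiating gives

$$
u_n=a_ns_n+r_n*F_n.\tag{3.6}
$$

Conversely, convolving (3.6) with $k+\lambda_n$ returns (2.1). This proves uniqueness in every theorem. Existence follows once the series $u=\sum_nu_n\varphi_n$ is estimated.

*Proof of Theorem 2.1.* Here $u_n=a_ns_n$ and $u_n'=-\lambda_na_nr_n$. By $0<s_n\le1$ and (3.5),
$$
|u_n|\le|a_n|,\qquad
\lambda_n|u_n|\le Ct^{\alpha_1(\gamma-1)}\lambda_n^\gamma|a_n|,\qquad
|u_n'|\le Ct^{\alpha_1\gamma-1}\lambda_n^\gamma|a_n|.
$$
Squaring and summing gives the estimates in (a) and (c).

Applied to tails, the same bounds show that the series for $u$ converges in $X_\gamma$ uniformly on $[0,T]$. They also show that the series for $Au$ and $\partial_tu$ converge in $X_0$ locally uniformly on $(0,T]$. This proves (b) and all the continuity assertions. The integrability in (a) holds because $t^{\alpha_1(\gamma-1)}\in L^{1/(1-\gamma)}(0,T)$.

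If $\gamma>0$, then $\partial_tu$ is integrable by (c), and
$$
\|\partial_t^\beta u\|_0\le C\|a\|_\gamma\,g_{1-\beta}*g_{\alpha_1\gamma}=C\|a\|_\gamma\,g_{1+\alpha_1\gamma-\beta}.
$$
For $\beta\le\alpha_1$, this is at most $C\|a\|_\gamma t^{\alpha_1(\gamma-1)}$, which proves (d). ∎

*Proof of Theorem 2.2.* Here $u_n=r_n*F_n$. By (3.3), $\lambda_n\|r_n\|_{L^1(0,T)}\le1$, so Young's inequality gives
$$
\lambda_n\|u_n\|_{L^2(0,T)}\le\|F_n\|_{L^2(0,T)}.
$$
Multiplying by $\lambda_n^\gamma$, squaring and summing proves (a).

Minkowski's inequality and (3.5) with $\theta=\tau$ give
$$
\|u(t)\|_{\gamma+1-\tau}\le C\int_0^t\sigma^{\alpha_1\tau-1}\|F(t-\sigma)\|_\gamma\,d\sigma.
$$
The kernel has $L^1(0,T)$ norm $T^{\alpha_1\tau}/(\alpha_1\tau)$, so Young's inequality proves (b). If $\alpha_1\tau>1/p$, Hölder's inequality bounds the integral by a constant multiple of $t^{\alpha_1\tau-1/p}\|F\|_{L^p(0,T;X_\gamma)}$. This proves (c). ∎

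*Proof of Theorem 2.3.* As in [8, 10], we treat the change of coefficients as a source term.

We first check uniformity. By elliptic regularity, the norms $\|L_Df\|_0$ and $\|Af\|_0$ are equivalent, uniformly in admissible $D$. The Heinz inequality [6] states that if positive self-adjoint operators $P,Q$ with a common domain satisfy $\|Pf\|\le K\|Qf\|$, then $\|P^\theta f\|\le K^\theta\|Q^\theta f\|$ for $f\in\mathcal D(Q^\theta)$ and $0\le\theta\le1$. Hence the fractional norms of these orders are uniformly equivalent too. In view of (3.5), the estimates of Theorems 2.1(a), (c) and 2.2(a), (b) hold with uniform constants.

By symmetry we may assume $\tilde\alpha_1\le\alpha_1$. Since $X_\gamma\subset X_{1/2}$ for $\gamma\ge\frac12$, we may also assume $\gamma\le\frac12$. Put
$$
p=\frac1{1-\gamma}\le2,\qquad\varepsilon=\frac{1-\overline\alpha}3.
$$
For $\underline\alpha\le\beta\le\alpha_1$ and $0<t\le T$,
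$$
g_{1-\beta}(t)+|\partial_\beta g_{1-\beta}(t)|\le C(1+|\log t|)\,t^{-\beta}\le Ct^{-\alpha_1-\varepsilon}.
$$
The mean value theorem therefore gives $|\tilde k-k|\le C\eta\,t^{-\alpha_1-\varepsilon}$, where $\tilde k=\sum_j\tilde q_jg_{1-\tilde\alpha_j}$.

Since $\gamma>0$, we have $k*\partial_tu=L_Du$. Thus $u-\tilde u$ solves the problem with coefficients $(\tilde\alpha_j,\tilde q_j,\tilde D)$, zero initial value and source
$$
G=(\tilde k-k)*\partial_tu+L_{D-\tilde D}\,u.
$$
Theorem 2.1(a), (c) and the Beta integral yield
$$
\|G(t)\|_0\le C\eta\|a\|_\gamma\,t^{-\alpha_1(1-\gamma)-\varepsilon}.
$$
The Beta integral is uniformly bounded because its arguments satisfy $1-\alpha_1-\varepsilon\ge2\varepsilon$ and $\alpha_1\gamma\ge\underline\alpha\gamma$. Moreover,
$$
p\bigl(\alpha_1(1-\gamma)+\varepsilon\bigr)\le\overline\alpha+2\varepsilon<1,
$$
so $\|G\|_{L^p(0,T;X_0)}\le C\eta\|a\|_\gamma$. Now apply Theorem 2.2(b) if $\gamma<\frac12$, and Theorem 2.2(a) if $\gamma=\frac12$. ∎

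### 3.3 Proof of Theorem 2.4

For large times we apply the product rule once more, now to $s=k*r$.

**Lemma 3.3.** *For all $\lambda,t>0$,*
$$
|\lambda s-k|\le\frac{c_0^2}\lambda\cdot\frac{k*k}t.
$$

*Proof.* By (3.1), (3.2) and Lemma 3.1,
$$
ts=(tk)*r+k*(tr)=(k-h)*(1*r)+h*r*s.
$$
Multiply by $\lambda$, and use $\lambda\,1*r=1-s$ and $1*(k-h)=tk$. The result is
$$
t(\lambda s-k)=\lambda\,(h*r)*s-(k-h)*s.
$$
The right-hand side is a difference of two nonnegative terms. Since $h*r\le k*r=s$, they are bounded by $\lambda\,s*s$ and $k*s$, respectively. By (3.4), each is at most $c_0^2(k*k)/\lambda$. ∎

*Proof of Theorem 2.4.* The formula $u_n=a_ns_n$ does not involve $T$, so Theorem 2.1 gives the global solution. For $t\ge1$,
$$
\frac{k*k}t=\sum_{i,j=1}^m\frac{q_iq_j\,t^{-\alpha_i-\alpha_j}}{\Gamma(2-\alpha_i-\alpha_j)}\le Ct^{-2\alpha_m}.
$$
Lemma 3.3 then gives
$$
\|u(t)-k(t)A^{-1}a\|_1^2=\sum_n|\lambda_ns_n(t)-k(t)|^2|a_n|^2\le Ct^{-4\alpha_m}\|A^{-1}a\|_0^2.
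$$
The difference $k-q_mg_{1-\alpha_m}$ is $O(t^{-\alpha_{m-1}})$ if $m\ge2$ and vanishes if $m=1$. This proves (2.2).

For the last assertion, suppose that the left-hand side of (2.2) is $O(t^{-\nu})$ with $\nu>2\alpha_m$. Decreasing $\nu$ if necessary, we may assume $\nu\le\alpha_{m-1}<1$. Choose $n$ with $a_n\ne0$. Then $k-\lambda_ns_n=O(t^{-\nu})$, and hence
$$
1*(k-\lambda_ns_n)=O(t^{1-\nu})\quad\text{as }t\to\infty.
$$
On the other hand, (3.3), the monotonicity of $k$ and $s_n$, and (3.4) give
$$
1*(k-\lambda_ns_n)=k*s_n\ge t\,k\,s_n\ge\frac{t\,k^2}{k+\lambda_n}.
$$
For $t\ge1$, the last expression is at least a positive multiple of $t^{1-2\alpha_m}$. This contradicts $\nu>2\alpha_m$. ∎

**Remark 3.1.** The exact decay rate noted in [10, Remark 2.2] can be read directly from (3.4). Indeed, for every $t>0$,
$$
\frac{\lambda_1k(t)}{k(t)+\lambda_1}\,\|a\|_0\le\|u(t)\|_1\le c_0\,k(t)\,\|a\|_0,
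$$
and $k(t)$ is comparable to $t^{-\alpha_m}$ for $t\ge1$.

## 4 Concluding Remarks

The Neumann series in Lemma 3.1 is the multinomial Mittag-Leffler series in another notation, but we used only its convergence and its leading term. All estimates come from $\kappa*r=1$ and the identity (1.2). Their constants are consequently independent of the gaps $\alpha_j-\alpha_{j+1}$, as the uniformity in Theorem 2.3 requires.

The positivity of the weights enters through the inequalities $0<h\le k$ and the monotonicity of $k$. Some sign condition is necessary, since [10, Remark 3.1] exhibits growing solutions when one weight is negative. The argument also relies on separation of variables, so it does not cover the space-dependent weights treated in [9].
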